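\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ag}{\mathcal{A}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Ntop}{\mathbb{N}^{\top}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\post}{\mathit{post}}
\newcommand{\step}{\mathit{step}}
\newcommand{\true}{\mathit{true}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dia}[1]{\langle K_{#1}\rangle}
\newcommand{\NEXP}{\textup{\textsc{NExpTime}}}
\newcommand{\TEXP}{\textup{\textsc{2ExpTime}}}
\newcommand{\head}[1]{\medskip\par\noindent\textbf{#1}\ }

\title{Completeness, Complexity and the Limits of Decidability\\ for the Logic of Data Access and Data Exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

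\begin{document}
\maketitle

\begin{abstract}
We determine when the Baltag--Smets logic of data access and data exchanges is decidable, and when it has the finite model property. The finite model property, which was left open, holds if and only if there are at most two agents. The logic is decidable if and only if there are at most two agents or all function symbols are constants. In particular, the original decidability theorem fails for three agents and one unary function symbol. In the two decidable cases satisfiability is in \NEXP{} and in \TEXP{} respectively, and both bounds are optimal. The original static axioms are nevertheless \emph{strongly} complete for every vocabulary. When all function symbols are constants, we add \emph{common knowledge}, axiomatize the resulting dynamic logic, and retain the \TEXP{} bound. This bound also holds over finite models and over the natural numbers, where minimization needs no cutoff. With one unary function symbol, the logic with common knowledge has no recursive axiomatization.
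\end{abstract}

\section{Introduction}

Much of what an agent knows is a \emph{value}: a password, a key, an entry in a database. Epistemic logics with an operator $K_ax$ for knowing the value of $x$ go back to Plaza \cite{Plaza}. Their conditional version was axiomatized by Y.~Wang and Fan \cite{WF}, and dependencies between values were studied by Baltag \cite{B16}. Recently, H.~Wang \cite{HW} proved decidability and the finite model property (FMP) for individual knowledge of values with equality and a successor function. If agents can read one another's databases, the language must also express the \emph{distributed knowledge} $K_A$ of arbitrary groups $A$ \cite{BS24,BS25}.

Baltag and Smets \cite{BS26} combine these ingredients. Their static logic $LDA$ has distributed knowledge, ordered values, predicates and function symbols. It also has terms $\mu_Nx_A^\varphi$ for the least of at most $N$ values of $x$ that $A$ considers possible given $\varphi$. Their dynamic logic $LDAE$ adds data-exchange events. The main theorems of \cite{BS26} state that both logics are completely axiomatized and decidable. That paper gives no complexity bounds and postpones common knowledge. It also leaves open the FMP, which its authors wanted in order to drop the cutoff $N$.

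In this paper we find the exact range of these theorems and extend them within that range. One correction is needed: \emph{the decidability claim is false in the generality in which it is stated}. Example~3 locates the gap, which also affects the completeness proof. We prove completeness again, in the strong form and for all vocabularies, and we obtain the following classification of the satisfiability problem, with or without events.
\begin{center}
\begin{tabular}{l|l|l}
 & constants only & some proper function symbol\\ \hline
two agents & \NEXP-complete, FMP & \NEXP-complete, FMP\\
at least three agents & \TEXP-complete, no FMP & $\Pi^0_1$-complete, no FMP\\
at least two, common knowledge & \TEXP-complete, no FMP & $\Sigma^1_1$-complete, no FMP
\end{tabular}
\end{center}
In the two \TEXP{} cases we also axiomatize common knowledge, and we decide satisfiability over finite models and over the natural numbers within the same bound.

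The negative results rest on one observation. Inside the information cell of an agent $c$, the operator $K_c$ is a universal modality, while the groups $\{a,c\}$ and $\{b,c\}$ act as two independent agents who can pass values back and forth. A similar copying of values underlies the undecidability of the logic of functional dependence with equality \cite{GP}. For completeness we keep the strategy of \cite{BS26}: unravel a quasi-model, as is usual for distributed knowledge \cite{FHV}, and let local terms carry the values along the tree. We amalgamate whole substructures, and we obtain large value sets by duplicating successors (compare the two copies of each world in \cite{WF}). For finite models we separate the order from the other predicates. The order is handled by a theorem of Demri and Quaas \cite{DQ}, and the predicates by Fagin's extension axioms \cite{Fagin}. A comparable decidability result for a logic without the FMP is known for guarded fixpoint logic \cite{BB}.

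There are two limitations. Our \NEXP{} and \TEXP{} lower bounds use predicates of unbounded arity. We decide, but do not axiomatize, validity over finite models and over the natural numbers.

\section{Motivating Examples}

We write $ac$ for the group $\{a,c\}$, and $\dia{A}$ for the dual of $K_A$.

\head{Example 1: no largest number} Alice holds a natural number $u$ and Bob holds a natural number $w$. All pairs are possible, each of the two sees only his or her own number, and Carol sees neither. Then
\begin{equation}\label{chain}
K_c\bigl(K_{ac}u\wedge K_{bc}w\wedge\dia{ac}(u<w)\wedge\dia{bc}(u=w)\bigr)
\end{equation}
is true. Now take any model of (\ref{chain}), and a state in Carol's cell at which $u=d$. An $ac$-step preserves $u$ and leads to a state with $w=d'>d$. A $bc$-step then preserves $w$ and leads to a state with $u=d'$. We are still in Carol's cell, so the argument can be repeated. Hence every model of (\ref{chain}) has infinitely many states and infinitely many values. With $u>w$ in place of $u<w$, the formula is satisfiable, but not over the natural numbers.

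\head{Example 2: computing inside a cell} Replace $u<w$ in (\ref{chain}) by $w=F(u)$. The set of values of $u$ in Carol's cell must then be closed under $F$. With tuples in place of $u$ and $w$, a formula of fixed modal depth can describe an arbitrarily long computation.

\head{Example 3: why finitely many terms are not enough} The formula
\[
K_av\wedge F(v)=\bot\wedge\dia{a}\bigl(F(v)=\top\bigr)
\]
is unsatisfiable, since an agent who knows $v$ also knows $F(v)$. Its finite closure in \cite{BS26} contains $F(v)$ and a term $m$ that names Alice's value of $v$, but it does not contain $F(m)$. So $F(v)$ behaves there like a fresh variable, and the formula has a quasi-model in the sense of \cite{BS26}. The step that fails is the first clause of the Interpretation Lemma of that paper, which says that function symbols are well defined on the unravelled model.

\section{Syntax and Semantics}

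We recall the framework of \cite{BS26}, and then add common knowledge.

\head{Vocabularies and Models} A \emph{vocabulary} has a finite set $\Ag$ of agents, countably infinite sets of basic variables $v$ and atoms $p$, and effectively given sets of predicate and function symbols. These include $=$, $\le$ and the constants $\bot,\top$. The vocabulary is \emph{relational} if all its function symbols are constants, and \emph{rich} if it has infinitely many predicates of each arity. A \emph{group} is a non-empty subset of $\Ag$.

A \emph{value domain} $D$ is a structure for these symbols in which $=$ is identity and $\le$ is a total order with least element $\bot$ and greatest element $\top\ne\bot$. For $X\subseteq D$ and $N\ge1$, let $\min_NX$ be $\top$ if $X=\emptyset$, the least element of $X$ if $1\le|X|\le N$, and $\bot$ otherwise.

A \emph{model} over $D$ is a set of states with equivalence relations $\sim_a$ ($a\in\Ag$). Each state $s$ assigns values $s(v)\in D$ to the basic variables and truth values to the atoms. We put ${\sim_A}=\bigcap_{a\in A}{\sim_a}$. A model is \emph{finite} if its set of states and its domain are finite. It is \emph{over $\Ntop$} if its order is that of $\Nat\cup\{\infty\}$; the remaining symbols may be interpreted arbitrarily.

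\head{Syntax} The terms and formulas of $LDAE$, together called \emph{expressions}, are
\[
x::=v\mid F\bar x\mid(\varphi\to x|x)\mid\mu_Nx_A^\varphi\mid e(x),\qquad
\varphi::=p\mid P\bar x\mid\varphi\to\varphi\mid K_A\varphi\mid[e]\varphi .
\]
Here $e$ is a point of an \emph{event model}, that is, of a finite set $E$ with equivalence relations $\sim_a$. Each $e\in E$ has a precondition formula $\pre_e$, postconditions $\post_e(p)$ (formulas) and $\post_e(v)$ (terms), and access groups $\underline e(a)\ni a$. It is required that $e\sim_af$ implies $\underline e(a)=\underline f(a)$. We assume that an event changes only finitely many atoms and variables, so that expressions are finite objects. Put $\underline e(A)=\bigcup_{a\in A}\underline e(a)$. The \emph{static} logic $LDA$ omits $e(x)$ and $[e]\varphi$.

\head{Semantics} Predicates, function symbols and implication have their usual meaning. The term $(\varphi\to x|y)$ has the value of $x$ where $\varphi$ holds, and that of $y$ elsewhere. The formula $K_A\varphi$ holds at $s$ if $\varphi$ holds at all $s'\sim_As$, and
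\[
s(\mu_Nx_A^\varphi)={\min}_N\{s'(x):s'\sim_As,\ s'\models\varphi\}.
\]
The set on the right is the \emph{value set} of the term at $s$. The update of a model by $E$ has as states the pairs $(s,e)$ with $s\models\pre_e$. At $(s,e)$, atoms and variables take the values that their postconditions have at $s$, and
\begin{equation}\label{upd}
(s,e)\sim_A(s',f)\quad\text{iff}\quad s\sim_{\underline e(A)}s'\text{ and }e\sim_Af.
\end{equation}
If $s\models\pre_e$, then $[e]\varphi$ and $e(x)$ have at $s$ the values of $\varphi$ and $x$ at $(s,e)$. Otherwise $[e]\varphi$ is true and $e(x)$ has value $\top$.

\head{Abbreviations} Negation is $\varphi\to(\top=\bot)$. The other connectives and the duals $\dia{A}$, $\langle e\rangle$ are defined as usual. We write $x\in Y$ for $\bigvee_{y\in Y}x=y$, and $K_Ax$ for $K_A(x=\mu_1x_A^{\true})$. The latter holds exactly when $x$ is constant on the current $\sim_A$-class.

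\head{Common Knowledge} To obtain a language closed under events, we use modalities indexed by finite graphs. This is the device of automata modalities \cite{KB}; see also \cite{BEK} and the polyadic operators of \cite{BS24}. A \emph{scheme} $\Pi$ has finitely many nodes $q$, a \emph{target} formula $\varphi_q$ for each node, and finitely many edges $(q,A,\theta,r)$, where $A$ is a group and $\theta$ is a formula. A \emph{path} is a sequence $(s_0,q_0),\dots,(s_k,q_k)$, $k\ge0$, in which each step follows an edge $(q_i,A,\theta,q_{i+1})$ with $s_i\sim_As_{i+1}$ and $s_{i+1}\models\theta$. It is \emph{refuting} if $s_k\not\models\varphi_{q_k}$. The new formula $C^\Pi_q$, or just $C_q$, holds at $s$ if no refuting path starts at $(s,q)$.

Ordinary common knowledge $C_A\varphi$ is the case of one node, with target $\varphi$ and a loop $(q,\{a\},\true,q)$ for each $a\in A$. Adding the formulas $C_q^\Pi$ to $LDA$ and $LDAE$ gives $LDAC$ and $LDAEC$.

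The scheme $\Pi\otimes E$ has nodes $(q,f)$, for $f\in E$, with targets $[f]\varphi_q$. It has an edge
$\bigl((q,f),\underline f(A),\langle g\rangle\theta,(r,g)\bigr)$
whenever $(q,A,\theta,r)$ is an edge of $\Pi$ and $f\sim_Ag$. By (\ref{upd}), when $s\models\pre_e$ its paths from $(s,(q,e))$ correspond to the $\Pi$-paths from $((s,e),q)$ in the updated model, and refuting paths correspond to refuting paths.

\head{Locality} Put $\Loc(K_A\varphi)=\Loc(\mu_Nx_A^\varphi)=A$. Atoms, basic variables, $C_q$, $[e]\varphi$ and $e(x)$ have location $\{\epsilon\}$, where $\epsilon\notin\Ag$. The location of any other expression is the union of the locations of its immediate subexpressions; for a constant it is empty. An expression $\alpha$ is \emph{$A$-local} if $\Loc(\alpha)\subseteq A$. Such an expression is constant on each $\sim_A$-class.

\head{Joint and Plain Minima} As an auxiliary device we use \emph{joint minima} $\mu^A_N(x_j,\varphi_j)_{j\in J}$, with $J$ finite. Such a term has location $A$ and denotes $\min_N$ of its value set, which is the union of the value sets of the pairs $(x_j,\varphi_j)$. In Theorem~\ref{fin} and its proof we also allow $N=\infty$, that is, \emph{plain minimization}. This is well defined over finite domains and over $\Ntop$.

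In the length of a formula, event models and schemes are written out, and cutoffs are in binary. \emph{Depth} means the nesting depth of $K$ and $\mu$.

\begin{proposition}[Elimination of Events]\label{elim}
From an $LDAEC$-formula of length $n$ one can compute, in time $2^{\poly(n)}$, an equivalent event-free formula with joint minima, stored with shared subexpressions. No new cutoffs are introduced. If the input contains no schemes, then neither does the output, and its depth is at most $n$.
\end{proposition}
\begin{proof}
Suppose that $\alpha$ and all conditions of $E$ are event-free. For $f\in E$ we define $\alpha[f]$, which has at each $s\models\pre_f$ the value of $\alpha$ at $(s,f)$. Put $p[f]=\post_f(p)$ and $v[f]=\post_f(v)$. Let $[f]$ commute with predicates, function symbols, implication and definition by cases. Put
\begin{align*}
(K_A\varphi)[f]&=\textstyle\bigwedge_{g\sim_Af}K_{\underline f(A)}(\pre_g\to\varphi[g]),\\
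\bigl(\mu_N^A(x_j,\varphi_j)_{j\in J}\bigr)[f]&=\mu_N^{\underline f(A)}\bigl(x_j[g],\ \pre_g\wedge\varphi_j[g]\bigr)_{j\in J,\,g\sim_Af}.
\end{align*}
For $C_q^\Pi[f]$ use the node $(q,f)$ of $\Pi\otimes E$, with edge conditions $\pre_g\wedge\theta[g]$ and targets $\varphi_r[g]$. Correctness follows from (\ref{upd}).

Now replace $[e]\varphi$ by $\pre_e\to\varphi[e]$ and $e(x)$ by $(\pre_e\to x[e]\,|\top)$, innermost first. There are at most $n$ replacements, and each multiplies the stored size by a polynomial in $n$. The depth of $\alpha[f]$ is at most the depth of $\alpha$ plus the largest depth of a condition of $E$. The depth bound follows by induction.
\end{proof}

\section{Axiomatization and Decidability}

The proof systems are given in Table~\ref{ax}. There $m$ stands for $\mu_Nx_A^\varphi$, and
\[
m_1=m,\qquad m_{i+1}=\mu_{N-1}x_A^{\varphi\wedge x>m_i}\quad(1\le i<N).
\]
These terms are $A$-local, and they list the value set of $m$ when it has at most $N$ elements. The system $\mathbf{LDA}$ consists of (I)--(IV). Adding (V) gives $\mathbf{LDAE}$, adding (VI) gives $\mathbf{LDAC}$, and $\mathbf{LDAEC}$ consists of all seven groups.

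\begin{table}[t]
\centering\small
\begin{tabular}{lll}\hline
(I)&\multicolumn{2}{l}{Propositional tautologies and Modus Ponens}\\
(II)&Equality&$\bar x=\bar y\to(P\bar x\bar z\leftrightarrow P\bar y\bar z)$;\quad $\bar x=\bar y\to F\bar x=F\bar y$\\
&Cases&$\varphi\to x=(\varphi\to x|y)$;\quad $\neg\varphi\to y=(\varphi\to x|y)$\\
&Order&$\le$ is transitive, antisymmetric and total;\quad $\bot\le x\le\top$;\quad $\top\ne\bot$\\
(III)&Knowledge&from $\varphi$ infer $K_A\varphi$;\quad $K_A(\varphi\to\psi)\to(K_A\varphi\to K_A\psi)$;\quad $K_A\varphi\to\varphi$\\
&Local Knowledge&$\varphi\to K_A\varphi$, for $A$-local $\varphi$\\
(IV)&Lower Bound&$\varphi\to m\le x$\\
&Trivial Minimum&$K_A\neg\varphi\to m=\top$\\
&Undefined Minimum&$\neg K_A(\varphi\to x\in\{m_1,\dots,m_N\})\to m=\bot$\\
&Reaching the Minimum&$\varphi\wedge K_A(\varphi\to x\in Y)\to\dia{A}(\varphi\wedge m=x)$,\\
&&\quad for $Y$ a set of at most $N$ terms, all $A$-local\\ \hline
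(V)&Formulas&from $\varphi$ infer $[e]\varphi$;\quad $[e](\varphi\to\psi)\leftrightarrow([e]\varphi\to[e]\psi)$\\
&&$[e]p\leftrightarrow(\pre_e\to\post_e(p))$;\quad $[e]P\bar x\leftrightarrow(\pre_e\to P\,e(\bar x))$\\
&&$[e]K_A\varphi\leftrightarrow(\pre_e\to\bigwedge_{f\sim_Ae}K_{\underline e(A)}[f]\varphi)$\\
&Terms&$e(v)=(\pre_e\to\post_e(v)|\top)$;\quad $e(F\bar x)=(\pre_e\to F\,e(\bar x)|\top)$\\
&&$e(\varphi\to x|y)=([e]\varphi\to e(x)|e(y))$;\quad $e(m)=\tau_{e,m}$\\
&Blocked Event&$\neg\pre_e\to e(x)=\top$\\ \hline
(VI)&Fixed Point&$C_q\to\varphi_q\wedge\bigwedge_{(q,A,\theta,r)}K_A(\theta\to C_r)$\\
&Induction&from $\eta_q\to\varphi_q\wedge\bigwedge_{(q,A,\theta,r)}K_A(\theta\to\eta_r)$ for all nodes $q$,\\
&&\quad infer $\eta_q\to C_q$\\
(VII)&Scheme Update&$[e]C_q^\Pi\leftrightarrow(\pre_e\to C^{\Pi\otimes E}_{(q,e)})$\\ \hline
\end{tabular}
\caption{The proof systems. Conjunctions in (VI) range over the edges leaving $q$.}\label{ax}
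\end{table}

Groups (I)--(V) and their soundness are due to \cite{BS26}. The term $\tau_{e,m}$ is the right-hand side of the axiom `Cutoff-Min.\ Change' in Table~2 of that paper. We use only two facts about it: the equation is valid, and $\tau_{e,m}$ is built by static constructors from $\pre_e$ and the expressions $f(x)$, $\langle f\rangle\varphi$ with $f\sim_Ae$. We have made two adjustments to the dynamic system. We add the valid axiom Blocked Event, which we use in Lemma~\ref{repl}. We also treat dynamic expressions as non-local, which only removes instances of axioms. Groups (VI) and (VII) are sound by the definition of $C_q$ and the description of the paths of $\Pi\otimes E$.

\begin{theorem}[Completeness]\label{comp}\leavevmode
\begin{enumerate}
\item For every vocabulary, $\mathbf{LDA}$ and $\mathbf{LDAE}$ are strongly complete: every consistent set of formulas is satisfiable.
\item For every relational vocabulary, $\mathbf{LDAC}$ and $\mathbf{LDAEC}$ are complete.
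\item If the vocabulary is not relational and $|\Ag|\ge2$, then satisfiability for $LDAC$ and $LDAEC$ is $\Sigma^1_1$-complete, so these logics have no recursive axiomatization. If $|\Ag|\ge3$, this already holds for $LDA$ with the ordinary operators $C_A$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite Model Property]\label{fmp}
Each of $LDA$ and $LDAE$ has the FMP if and only if $|\Ag|\le2$. In that case every satisfiable formula of length $n$ has a model of size $2^{\poly(n)}$.
\end{theorem}

\begin{theorem}[Decidability and Complexity]\label{dec}
Each of $LDA$ and $LDAE$ is decidable if and only if $|\Ag|\le2$ or the vocabulary is relational. More precisely:
\begin{enumerate}
\item If $|\Ag|\le2$, satisfiability for $LDAE$ is in \NEXP.
\item If the vocabulary is relational, satisfiability for $LDAEC$ is in \TEXP.
\item In all other cases, satisfiability for $LDA$ and $LDAE$ is $\Pi^0_1$-complete, and finite satisfiability is $\Sigma^0_1$-complete.
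\item For rich vocabularies, satisfiability is \NEXP-hard for $LDA$ with two agents. It is \TEXP-hard for $LDA$ with three agents and for $LDAC$ with two.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite Models and Natural Numbers]\label{fin}\leavevmode
\begin{enumerate}
\item For relational vocabularies, finite satisfiability and satisfiability over $\Ntop$ are in \TEXP{} for $LDAEC$, even with plain minimization.
\item For rich vocabularies, both problems are \TEXP-hard for $LDA$ with three agents and for $LDAC$ with two.
\item If the vocabulary is not relational and $|\Ag|\ge3$, satisfiability of $LDA$-formulas over $\Ntop$ is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

Sections~\ref{static}--\ref{finite} prove the positive statements, and Section~\ref{lower} proves the negative ones.

\section{Completeness and Decidability Proofs for $LDA$ and $LDAC$}\label{static}

In this section expressions are event-free and may contain joint minima. Throughout, $m$ denotes a term $\mu_N^A(x_j,\varphi_j)_{j\in J}$; an ordinary minimum is the case $|J|=1$.

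\head{Closure} A set $\Gamma$ of expressions is \emph{closed} if it contains $\bot,\top$, is closed under subexpressions, and contains with $C_q^\Pi$ all $C_r^\Pi$ and all $K_A(\theta\to C_r^\Pi)$ for edges $(q',A,\theta,r)$ of $\Pi$. The targets and edge conditions of $\Pi$ count as subexpressions of $C_q^\Pi$. We treat two settings at once:
\begin{itemize}
\item the \emph{full setting}, in which $\Gamma$ is the set of all $LDA$-expressions;
\item the \emph{finite setting}, in which the vocabulary is relational and $\Gamma$ is the closure of one formula $\varphi_0$. We then keep only $=$, $\le$ and the symbols that occur in $\Gamma$.
\end{itemize}
To each $m\in\Gamma$ we attach $N$ \emph{enumerators} $m_1,\dots,m_N$, which are $A$-local. In the completeness proofs they are the terms of Table~\ref{ax}; in the decision procedure they are new symbols. Let $T$ consist of the terms of $\Gamma$ and the enumerators, and let $T_A$ be the set of its $A$-local members. Let $\Sigma$ consist of the formulas of $\Gamma$ and all $P\bar x$ with $\bar x$ from $T$. In both settings, \emph{$T$ and every $T_A$ are closed under the function symbols}. This is the property that was missing in Example~3.

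\head{Types} A \emph{type} is a set $t\subseteq\Sigma$ that satisfies the following conditions, where (T2)--(T5) concern the expressions in $\Gamma$.
\begin{itemize}
\item[(T1)] There are a value domain $D_t$ and a surjection $x\mapsto t(x)$ from $T$ onto $D_t$ such that $t(F\bar x)=F(t(\bar x))$, and $P\bar x\in t$ iff $P(t(\bar x))$ holds in $D_t$.
\item[(T2)] $(\varphi\to\psi)\in t$ iff $\varphi\notin t$ or $\psi\in t$. The value $t(\varphi\to x|y)$ is $t(x)$ if $\varphi\in t$, and $t(y)$ otherwise.
\item[(T3)] If $K_A\varphi\in t$, then $\varphi\in t$.
\item[(T4)] If $C_q\in t$, then $\varphi_q\in t$, and $K_A(\theta\to C_r)\in t$ for every edge $(q,A,\theta,r)$.
\item[(T5)] If $\varphi_j\in t$, then $t(m)\le t(x_j)$, and either $t(m)=\bot$ or $t(x_j)\in\{t(m_1),\dots,t(m_N)\}$.
\end{itemize}
Put $t\sim_At'$ if $t$ and $t'$ contain the same $A$-local formulas. This implies $t\sim_Bt'$ for $B\subseteq A$. It also implies that $t(x)\mapsto t'(x)$, for $x\in T_A$, is an isomorphism between the substructures $t(T_A)\subseteq D_t$ and $t'(T_A)\subseteq D_{t'}$. Paths of types are defined like paths of states, with membership in place of truth.

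\head{Quasi-Models} A \emph{quasi-model} is a set $S$ of types such that, for every $t\in S$:
\begin{itemize}
\item[(Q1)] if $K_A\varphi\in\Gamma\setminus t$, then $\varphi\notin t'$ for some $t'\sim_At$ in $S$;
\item[(Q2)] if $C_q\in\Gamma\setminus t$, then some refuting path in $S$ starts at $(t,q)$;
\item[(Q3)] if $m\in\Gamma$, $t(m)\ne\top$, $Y\subseteq T_A$ and $|Y|\le N$, then there are $j$ and $t'\sim_At$ in $S$ such that $\varphi_j\in t'$, and either $t'(x_j)=t'(m)$ or $t'(x_j)\notin t'(Y)$.
\end{itemize}

\begin{proposition}[Realization]\label{real}
If $t_0$ belongs to a quasi-model $S$, then at some state of some model the true formulas of $\Gamma$ are exactly those in $t_0$.
\end{proposition}
\begin{proof}
\emph{The tree.} The sequence $(t_0)$ is a history. If $h$ is a history with last type $t_h$, and $t'\in S$ satisfies $t'\sim_At_h$, then $(h,A,i,t')$ is a history for \emph{every} $i\in\Nat$. It is a child of $h$ along an edge labelled $A$. Put $h\sim_ag$ if all labels on the tree path between $h$ and $g$ contain $a$. Then $h\sim_Ag$ iff all these labels include $A$, and in that case $t_h\sim_At_g$.

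\emph{The values.} Well-order the histories so that parents precede their children. By recursion we choose a copy $D_h$ of $D_{t_h}$, and write $h(x)$ for the copy of $t_h(x)$. For $h'=(h,A,i,t')$ we put $h'(x)=h(x)$ for $x\in T_A$, and take all other elements of $D_{h'}$ to be new. Thus $D_{h'}$ meets the union of the earlier copies exactly in $h(T_A)$, which is a common substructure of $D_h$ and $D_{h'}$. By induction, any two copies interpret the symbols alike on tuples from their intersection.

We also maintain a total order on the union of the copies chosen so far, extending the order of each copy. At each step we use the fact that two total orders which agree on their intersection have a common total extension. At limits we take unions.

Let $D$ be the union of all copies. On tuples contained in no copy, let the predicates other than $=$ and $\le$ be false, and let the functions take the value $\bot$. Every copy contains the same $\bot$ and $\top$ as its extremes. So $D$ is a value domain, and every $D_h$ is a substructure of it. By construction,
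\begin{equation}\label{keep}
h\sim_Ag\text{ and }x\in T_A\quad\text{imply}\quad h(x)=g(x).
\end{equation}
At the state $h$, give each $v\in\Gamma$ the value $h(v)$, and make $p$ true iff $p\in t_h$.

\emph{Truth.} We show by induction that a formula of $\Gamma$ is true at $h$ iff it belongs to $t_h$, and that a term $x\in\Gamma$ has value $h(x)$. Predicates, function symbols, implication and cases are covered by (T1) and (T2).

If $K_A\varphi\in t_h$ and $g\sim_Ah$, then $K_A\varphi\in t_g$ by locality, so $\varphi\in t_g$ by (T3). If $K_A\varphi\notin t_h$, then (Q1) provides a child that refutes $\varphi$.

Suppose that $C_q\in t_h$. By (T2)--(T4) and the induction hypothesis for the edge conditions, $C_r\in t_g$ for every $(g,r)$ on a path from $(h,q)$. Then $\varphi_r\in t_g$, so no such path is refuting. If $C_q\notin t_h$, the path given by (Q2) lifts to the tree.

It remains to treat $m$. Put $d=h(m)$. By the induction hypothesis, the value set of $m$ at $h$ is
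\[
X=\{g(x_j):j\in J,\ g\sim_Ah,\ \varphi_j\in t_g\}.
\]
By (T5) and (\ref{keep}), $d$ is a lower bound of $X$, and $|X|\le N$ unless $d=\bot$. If $d=\top$, then $X\subseteq\{\top\}$ and $\min_NX=d$. If $|X|>N$, then $d=\bot=\min_NX$.

So suppose that $d\ne\top$ and $|X|\le N$. We must show that $d\in X$. Choose $Y\subseteq T_A$ with $|Y|\le N$ and $h(Y)=X\cap h(T_A)$. Take $j$ and $t'$ from (Q3), and consider the children $g_i=(h,A,i,t')$. All the values $g_i(x_j)$ lie in $X$. If $t'(x_j)\notin t'(T_A)$, these values are pairwise distinct, which is impossible because $X$ is finite. Hence $g_0(x_j)\in X\cap h(T_A)=g_0(Y)$, that is, $t'(x_j)\in t'(Y)$. By the choice of $t'$ we get $t'(x_j)=t'(m)$, and so $d=g_0(x_j)\in X$.
\end{proof}

The step for $m$ uses only the locality of the enumerators, and not their meaning. This is why $\Gamma$ need not contain them.

\head{The Canonical Quasi-Model} In the next lemma, consistency refers to $\mathbf{LDA}$ in the full setting and to $\mathbf{LDAC}$ in the finite setting. There are no joint minima.

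\begin{lemma}\label{canon}
The sets $\Delta\cap\Sigma$, for maximal consistent sets $\Delta$, form a quasi-model $S$.
\end{lemma}
\begin{proof}
By (II), the equations in $\Delta$ define a congruence on $T$; reflexivity follows from totality and antisymmetry. The quotient is a value domain, which gives (T1). Conditions (T2)--(T4) are read off the axioms. Condition (T5) follows from Lower Bound, Undefined Minimum and $K_A\psi\to\psi$.

Call $\Delta'$ an \emph{$A$-variant} of $\Delta$ if it is maximal consistent and has the same $A$-local members. \emph{If $\dia{A}\psi\in\Delta$, then some $A$-variant contains $\psi$.} Otherwise $\vdash\lambda\to\neg\psi$ for a conjunction $\lambda$ of $A$-local members of $\Delta$. Then $\vdash K_A\lambda\to K_A\neg\psi$, and Local Knowledge puts $K_A\neg\psi$ in $\Delta$, a contradiction. This proves (Q1).

For (Q3), let $m=\mu_Nx_A^\varphi$ and $(m\ne\top)\in\Delta$. By Trivial Minimum, some $A$-variant $\Delta'$ contains $\varphi$. If $K_A(\varphi\to x\in Y)\notin\Delta'$, then an $A$-variant contains $\varphi\wedge x\notin Y$. Otherwise, by Reaching the Minimum, an $A$-variant contains $\varphi\wedge m=x$.

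Condition (Q2) arises only in the finite setting, where we argue as Kozen and Parikh \cite{KP} do. For $t\in S$, let $\hat t$ be the conjunction of the members of $t$ and the negations of the members of $\Sigma\setminus t$. Let $\eta_q$ be the disjunction of the $\hat t$ such that no refuting path in $S$ starts at $(t,q)$. Suppose that $\eta_q\in\Delta$. Then $\varphi_q\in\Delta$. Also $K_A(\theta\to\eta_r)\in\Delta$ for every edge $(q,A,\theta,r)$, since an $A$-variant containing $\theta\wedge\neg\eta_r$ would yield a refuting path. So the premises of Induction belong to every maximal consistent set, and are therefore provable. Hence $\vdash\eta_q\to C_q$, which gives (Q2).
\end{proof}

By Lindenbaum's Lemma, Lemma~\ref{canon} and Proposition~\ref{real}, every $\mathbf{LDA}$-consistent set is satisfiable. For relational vocabularies, so is every $\mathbf{LDAC}$-consistent formula. This proves the static halves of Theorem~\ref{comp}(1) and (2).

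\begin{proof}[Proof of Theorem~\ref{dec}(2)]
Apply Proposition~\ref{elim} to an input of length $n$, obtaining $\varphi_0$. We work in the finite setting, with new symbols as enumerators. Cutoffs are at most $2^n$ and arities at most $n$, so $T$ and $\Sigma$ have size $2^{\poly(n)}$.

The formula $\varphi_0$ is satisfiable iff it belongs to a type of some quasi-model. One direction is Proposition~\ref{real}. For the other, take a model. At each state, let $m_1,\dots,m_N$ list the value set of $m$ in increasing order, padded with $\top$, if that set has at most $N$ elements. Otherwise let them all be $\top$. These values are constant on $\sim_A$-classes, and the types of the states form a quasi-model. To check (Q3), note that $s(m)\ne\top$ makes the value set non-empty. Either it has an element outside $s(Y)$, or it has at most $N$ elements and contains $s(m)$.

Now use elimination of types \cite{Pratt}. Start with all types, and repeatedly delete one that violates (Q1), (Q2) or (Q3) in the current set. A witness in a smaller set is also a witness in a larger one, so the result is the largest quasi-model. The running time is polynomial in $2^{|\Sigma|}$ and $2^{|T|}$.
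\end{proof}

\head{Two Agents} With two agents a finite selection of states suffices, whatever the function symbols.

\begin{proposition}\label{two}
If $|\Ag|\le2$, every satisfiable $LDAE$-formula of length $n$ has a model of size $2^{\poly(n)}$.
\end{proposition}
\begin{proof}
We may assume that $\Ag=\{a,b\}$. Let $\varphi_0$ be given by Proposition~\ref{elim}, with depth $d\le n$ and closure $\Gamma$, and let $\varphi_0$ hold at $s_0$ in a model $M$. For each group $A$ and each $\sim_A$-class $\kappa$, choose $W_A(\kappa)\subseteq\kappa$ containing:
\begin{itemize}
\item a state refuting $\psi$, for each $K_A\psi\in\Gamma$ that is false on $\kappa$;
\item for each $m\in\Gamma$ with group $A$ and value set $X$ on $\kappa$, states that witness $\min(|X|,N+1)$ different elements of $X$.
\end{itemize}
These sets can be taken of size $2^{\poly(n)}$.

Build a tree whose nodes $\nu$ are labelled by states $s_\nu$, and whose edges are labelled by agents. The root has label $s_0$ and level $0$. Let $\nu$ have level less than $d$, and let $i$ be an agent that is not the label of the edge entering $\nu$. Then $\nu$ has one $i$-child for each state of $W_i([s_\nu]_i)$, labelled by that state.

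The states of $M'$ are the pairs $(\nu,u)$ with $u\in\{s_\nu\}\cup W_{ab}([s_\nu]_{ab})$. Put $(\nu,u)\sim_i(\nu',u')$ if $\nu$ and $\nu'$ are joined by a possibly empty path of $i$-edges. Since paths in a tree are unique, $\sim_{ab}$ holds exactly when $\nu=\nu'$. The domain of $M'$ consists of the values in $M$ of the terms of $\Gamma$ at the states $u$ that occur. Predicates are restricted to it, and function values outside it are replaced by $\bot$. The pair $(\nu,u)$ interprets the atoms and variables of $\Gamma$ as $u$ does. Clearly $M'$ has size $2^{\poly(n)}$.

We claim that if $\alpha\in\Gamma$ and $\mathrm{level}(\nu)+\mathrm{depth}(\alpha)\le d$, then $\alpha$ has the same value at $(\nu,u)$ as at $u$. In the induction, only $K_A\psi$ and $m$ need an argument. There $\mathrm{level}(\nu)<d$. The $\sim_A$-class of $(\nu,u)$ lies over $\nu$ alone if $A=ab$. If $A=\{i\}$, it lies over a node and all its $i$-children, where that node is $\nu$ or its parent. In both cases its levels are at most $\mathrm{level}(\nu)+1$. Its second components lie in $[u]_A$ and include $W_A([u]_A)$. By the induction hypothesis, $K_A\psi$ keeps its truth value. The value set of $m$ is either unchanged, or has more than $N$ elements in both models. This proves the claim, and so $\varphi_0$ holds in $M'$.
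\end{proof}

Guessing such a model and evaluating $\varphi_0$ in it proves Theorem~\ref{dec}(1). Proposition~\ref{two} and Example~1 together prove Theorem~\ref{fmp}.

\section{Completeness Proofs for $LDAE$ and $LDAEC$}\label{dynamic}

We follow the reduction method of \cite{BS26}. Provability refers to $\mathbf{LDAE}$ or $\mathbf{LDAEC}$. Two formulas are \emph{provably equivalent} if their biconditional is provable, and two terms are so if their equation is provable.

\begin{lemma}[Replacement]\label{repl}
Every static constructor, as well as $[e]$ and $e(\cdot)$, preserves provable equivalence.
\end{lemma}
\begin{proof}
For predicates, function symbols, implication, cases and $K_A$, use (I)--(III). The formula
\[
K_A\bigl(v=v'\wedge(p\leftrightarrow p')\bigr)\to\mu_Nv_A^p=\mu_N{v'}_A^{p'}
\]
is valid, so it has an $\mathbf{LDA}$-proof by Section~\ref{static}. Substituting arbitrary expressions for atoms and basic variables preserves such proofs. Indeed, in an $A$-local expression these occur only under $K$ or $\mu$, so its location does not change. This settles the case of $\mu_N$.

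If two schemes differ only by provably equivalent formulas, use Fixed Point for one of them as the premise of Induction for the other. For $[e]$, use necessitation and distribution. Finally, $\vdash x=x'$ gives $\vdash[e](x=x')$, and hence $\vdash\pre_e\to e(x)=e(x')$. Blocked Event supplies the same equation under $\neg\pre_e$.
\end{proof}

\begin{lemma}[Reduction]
Every expression is \emph{reducible}, that is, provably equivalent to an event-free one.
\end{lemma}
\begin{proof}
Suppose first that all conditions of $E$ are reducible. We show that $[f]\psi$ and $f(x)$ are reducible for all $f\in E$, by induction on the event-free expression $\psi$ or $x$. By (V), $\langle g\rangle\chi$ is provably equivalent to $\pre_g\wedge[g]\chi$. So the right-hand side of the relevant axiom in (V) or (VII) is, up to provable equivalence, built by static constructors from conditions of $E$ and expressions $[g]\chi$, $g(y)$. Here $g\in E$, and $\chi,y$ are proper subexpressions of $\psi$ or $x$. The induction hypothesis and Lemma~\ref{repl} apply.

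The lemma now follows by induction on arbitrary expressions, with the conditions of an event model counted as subexpressions. At $[e]\psi$ and $e(x)$, first reduce $\psi$ or $x$, using Lemma~\ref{repl}, and then apply the preceding paragraph.
\end{proof}

A consistent set is thus provably equivalent, formula by formula, to a consistent event-free set. By soundness the two sets have the same models. Theorem~\ref{comp}(1) and (2) now follow from their static halves.

\section{Decidability Proofs for Finite Models and $\Ntop$}\label{finite}

We prove Theorem~\ref{fin}(1). By Proposition~\ref{elim}, we may start from an event-free relational formula $\varphi_0$, with closure $\Gamma$. A nullary predicate $P$ can first be replaced by $P'\bot$. Duplicating successors is of no use in a finite model, so we name the witnesses in advance.

\head{Sharp Types} For $m\in\Gamma$ with finite cutoff $N$, let $Z_m$ be a set of $N+1$ new $A$-local symbols. If $N=\infty$, let $Z_m=\{m\}$. Form $T$ and $\Sigma$ with these symbols in place of the enumerators. A \emph{sharp type} satisfies (T1)--(T4) and:
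\begin{itemize}
\item[(T5$'$)] If $N=\infty$, then $\varphi_j\in t$ implies $t(m)\le t(x_j)$. If $N$ is finite and $|t(Z_m)|=N+1$, then $t(m)=\bot$. If $N$ is finite and $|t(Z_m)|\le N$, then $t(m)=\min t(Z_m)$, and $\varphi_j\in t$ implies $t(x_j)\in t(Z_m)$.
\end{itemize}

\head{Numbered Graphs} A \emph{numbered graph} is a directed graph whose edges are labelled by groups. Each vertex $g$ carries a sharp type $t_g$ and an order embedding $\nu_g:D_{t_g}\to\Ntop$. We write $\nu_g(x)$ for $\nu_g(t_g(x))$, and require:
\begin{itemize}
\item[(N1)] along an $A$-edge from $g$ to $g'$, we have $t_g\sim_At_{g'}$, and $\nu_g(x)=\nu_{g'}(x)$ for $x\in T_A$;
\item[(N2)] (Q1) and (Q2) hold, with each $\sim_A$-step taken along an $A$-edge;
\item[(N3)] unless $t_g(Z_m)=\{\top\}$, for each $z\in Z_m$ there are $j$ and an $A$-successor $g'$ of $g$ with $\varphi_j,(x_j=z)\in t_{g'}$;
\item[(N4)] $\varphi_0\in t_g$ for some vertex $g$.
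\end{itemize}
The graph is \emph{bounded} if $\nu_g(\top)<\infty$ for all $g$.

\begin{proposition}\label{num}
The formula $\varphi_0$ is satisfiable over $\Ntop$ iff a numbered graph exists. It has a finite model iff a bounded numbered graph exists.
\end{proposition}
\begin{proof}
Given a model, take its states as vertices and its relations $\sim_A$ as edges. Let $\nu_g$ give the actual values, identifying a finite domain with an initial segment of $\Nat$. For finite $N$, interpret $Z_m$ on each $\sim_A$-class according to the value set $X$ there. If $X=\emptyset$, use $\top$ throughout. If $1\le|X|\le N$, list $X$ with repetitions. Otherwise use $N+1$ distinct elements of $X$. This gives a numbered graph, which is bounded if the model is finite.

Conversely, unravel a numbered graph into a tree, starting from a vertex given by (N4).

\emph{The values.} Consider the predicates of $\Gamma$ other than $=$ and $\le$. By \cite{Fagin}, there is a finite structure $H$ for them with the following extension property: if $B_0\subseteq B$ and $|B|\le|T|$, then every embedding of the possibly empty substructure $B_0$ into $H$ extends to $B$. Going down the tree, choose embeddings $\chi_g:D_{t_g}\to H$ for these predicates, so that $\chi_g(t_g(x))=\chi_{g'}(t_{g'}(x))$ along each $A$-edge for $x\in T_A$. Put
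\[
g(x)=\bigl(\nu_g(x),\chi_g(t_g(x))\bigr).
\]
Let $D$ be the set of all these pairs. Order it lexicographically, using any total order on $H$, and read the other predicates from the second coordinate. Each constant has the same value at all nodes. Each map $t_g(x)\mapsto g(x)$ is then an embedding of $D_{t_g}$ into $D$, and $D$ is a value domain.

Every element other than $\top$ has a finite first coordinate, and only finitely many elements share a first coordinate. So $D$ is finite or has order type $\omega+1$, and it is finite if the graph is bounded. When a model over $\Ntop$ is wanted, a finite $D$ can be padded with unused elements just below $\top$.

\emph{The states.} The \emph{row} of a node $g$ consists of $t_g$ and the map $x\mapsto g(x)$. We write $t_r$ and $r(x)$ for the components of a row $r$. Put $r\approx_Ar'$ if $t_r\sim_At_{r'}$ and $r,r'$ agree on $T_A$. An $A$-edge joins nodes with $\approx_A$-related rows. If $D$ is finite, there are finitely many rows.

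The relation $\approx_A$ need not be the intersection of the $\approx_a$. We repair this by a parity cover, in the spirit of the group-based covers of \cite{Otto}. A \emph{link} is a pair $(A,\{r,r'\})$ with $r\ne r'$ and $r\approx_Ar'$; we view it as an edge between $r$ and $r'$. A state is a pair $(r,\Lambda)$, where $\Lambda$ is a finite set of links. Put $(r,\Lambda)\sim_a(r',\Lambda')$ if:
\begin{itemize}
\item the group of every link in $\Lambda\triangle\Lambda'$ contains $a$; and
\item the set of vertices of odd degree in $\Lambda\triangle\Lambda'$ is $\{r\}\triangle\{r'\}$.
\end{itemize}
This is an equivalence relation. Suppose that $(r,\Lambda)\sim_A(r',\Lambda')$ and $r\ne r'$. Then all links in $\Lambda\triangle\Lambda'$ have groups that include $A$. The only two odd vertices, $r$ and $r'$, lie in the same component, so $r\approx_Ar'$. Conversely, if $r\approx_Ar'$ and $r\ne r'$, then toggling the link $(A,\{r,r'\})$ leads from $(r,\Lambda)$ to a $\sim_A$-related state over $r'$. Thus \emph{the $\sim_A$-class of $(r,\Lambda)$ projects onto the $\approx_A$-class of $r$}. Interpret atoms and variables at $(r,\Lambda)$ according to $r$. The model is finite if $D$ is.

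\emph{Truth.} By induction, each expression of $\Gamma$ has at $(r,\Lambda)$ the value prescribed by $r$. All cases except that of $m$ go as in Proposition~\ref{real}. Let $X$ be the value set of $m$, and let $Z=r(Z_m)$. By (N3), either $Z=\{\top\}$ or $Z\subseteq X$. Now apply (T5$'$) to the rows in the $\approx_A$-class of $r$.
\begin{itemize}
\item If $N=\infty$, then $r(m)$ is a lower bound of $X$, and it is $\top$ or belongs to $X$.
\item If $N$ is finite and $|Z|=N+1$, then $|X|>N$ and $r(m)=\bot$.
\item Otherwise $X\subseteq Z$ and $r(m)=\min Z$, where $X=Z$ or $Z=\{\top\}$.
\end{itemize}
In every case $r(m)=\min_NX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fin}(1)]
The logic $\mathrm{CTL}(\mathbb Z)$ is CTL over total Kripke structures whose worlds assign integers to variables. It has atomic formulas $\mathsf E\Theta$ and $\mathsf A\Theta$. Here $\Theta$ may be any Boolean combination of comparisons ($<$, $=$) between current and next values of variables, and of equations with integer constants. Its satisfiability problem is in \textsc{ExpTime} \cite{DQ}.

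We describe numbered graphs in this logic. Use a $0/1$ variable for each formula of $\Sigma$, and a variable for each $\nu_g(x)$, with $-1$ coding $\infty$. One more variable names the label of the incoming edge; only the groups occurring in $\Gamma$ are needed. Finally, use a non-negative counter $k_q$ for each $C_q\in\Gamma$.

Being a sharp type with an order embedding is a constraint of size polynomial in $|\Sigma|$, and so is boundedness. Condition (N1) has the form $\mathsf A\Theta$. Conditions (Q1) and (N3) are implications with conclusions of the form $\mathsf E\Theta$. For (Q2) we require the following whenever $C_q$ is false and $\varphi_q$ is true: for some edge $(q,A,\theta,r)$, there is an $A$-successor at which $\theta$ is true, $C_r$ is false, and $k_r$ is smaller than the current $k_q$. Place all this under $\mathsf{AG}$, and assert $\varphi_0$ at the initial world.

The reachable part of a model of this formula is a numbered graph. Conversely, a numbered graph yields a model: add loops, split each vertex according to the label of the incoming edge, and let $k_q$ be the length of a shortest refuting path. Here we use that, by (N1) and (T2)--(T4), $C_r$ is false at every $(g,r)$ from which a refuting path starts. The formula has size $2^{\poly(n)}$, so Proposition~\ref{num} gives the \TEXP{} bound.
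\end{proof}

\section{Undecidability and Hardness Proofs}\label{lower}

\head{Transition Problems} Let $\bar u,\bar w$ be disjoint $k$-tuples of basic variables. A \emph{transition problem} consists of quantifier-free first-order formulas $\iota(\bar u)$ and $\rho_1(\bar u,\bar w),\dots,\rho_l(\bar u,\bar w)$. A \emph{solution} in $D$ is a set $W\subseteq D^k$ such that some member of $W$ satisfies $\iota$, and for each $\bar d\in W$ and each $j$ there is $\bar d'\in W$ with $\rho_j(\bar d,\bar d')$. For groups $A,B$ put
\[
G(A,B)=\bigwedge_i(K_Au_i\wedge K_Bw_i)\ \wedge\ \dia{B}(\bar u=\bar w)\ \wedge\ \bigwedge_j\dia{A}\rho_j .
\]

\begin{lemma}[Simulation]\label{sim}
For each value domain $D$, the following are equivalent:
\begin{enumerate}
\item the problem has a solution in $D$;
\item $\iota\wedge K_cG(ac,bc)$ has a model over $D$;
\item $\iota\wedge C_{ab}G(a,b)$ has a model over $D$.
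\end{enumerate}
If $D$ is finite, the models can be taken finite.
\end{lemma}
\begin{proof}
Given a solution $W$, take the states $W\times W$, with $\bar u$ and $\bar w$ as the two components. Let $\sim_a$ and $\sim_b$ be equality of the first and of the second component, and let the other relations be universal. Both $G(ac,bc)$ and $G(a,b)$ hold everywhere, and $\iota$ holds somewhere.

Conversely, let $U$ be the $\sim_c$-class of the given state in case 2, and its component under $\sim_a\cup\sim_b$ in case 3. For the relevant groups $A,B$, the set $U$ is closed under $\sim_A$ and $\sim_B$, and $G(A,B)$ holds throughout $U$. For $s\in U$, choose $s'\sim_As$ satisfying $\rho_j$, and then $s''\sim_Bs'$ satisfying $\bar u=\bar w$. We have $s(\bar u)=s'(\bar u)$ and $s'(\bar w)=s''(\bar w)=s''(\bar u)$. Hence $\rho_j(s(\bar u),s''(\bar u))$, and $\{s(\bar u):s\in U\}$ is a solution.
\end{proof}

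In particular, Example~1 has a two-agent version with common knowledge, so $LDAC$ lacks the FMP when $|\Ag|\ge2$.

\head{Register Machines} A program has lines $0,\dots,L$, with instructions `$r:=0$', `$r:=r+1$', `if $r=r'$ go to $\ell$' and `halt'. A nondeterministic program may also use `go to $\ell$ or $\ell'$'. Runs start at line $0$ with all registers zero. Such programs simulate counter machines, since a predecessor can be found by counting up in spare registers. Halting of deterministic programs is therefore $\Sigma^0_1$-complete. For nondeterministic programs, the existence of a \emph{recurring} run, one that visits line $0$ infinitely often, is $\Sigma^1_1$-complete \cite{HPS,AH}.

Let $F$ be a function symbol of positive arity. Put $\sigma(x)=F(x,\dots,x)$, and call $\underline n=\sigma^n(\bot)$ a \emph{numeral}. In $\bar u$, let $u_0$ be a clock, $u_1$ the current line, and the other entries the registers. Let $\iota$ say that all entries of $\bar u$ are $\bot$ and that $\underline0<\dots<\underline L$. Let $\step(\bar u,\bar w)$ say that:
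\begin{itemize}
\item $u_0<w_0$ and $w_0=\sigma(u_0)$;
\item for some non-halting line $\ell$ we have $u_1=\underline\ell$, and the line and registers in $\bar w$ result from executing $\ell$, with $\bot$ as zero and $\sigma$ as successor.
\end{itemize}

\begin{lemma}\label{run}
Suppose that $\iota(\bar d^0)$ holds, and $\step(\bar d^i,\bar d^{i+1})$ for all $i<k$. Then $\underline0<\dots<\underline k$, and $\bar d^0,\dots,\bar d^k$ is the image under $n\mapsto\underline n$ of a clocked run of $k$ steps.
\end{lemma}
\begin{proof}
The clock gives the inequalities. The rest follows by induction. Lines are recognized correctly because of $\iota$. At time $i$ no register exceeds $i$, so equality tests are also answered correctly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}(3)]
Take a deterministic program. If the problem $(\iota,\step)$ has a solution, then the program runs forever, by Lemma~\ref{run}. If the program runs forever, its clocked configurations form a solution in $\Ntop$, with $\sigma$ as the usual successor. By Lemma~\ref{sim}, satisfiability is $\Pi^0_1$-hard. It is in $\Pi^0_1$ by Theorem~\ref{comp}(1).

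Now weaken $\step$ by also allowing $\bar w=\bar u$ when $u_1$ is the numeral of a halting line. A halting run gives a solution in a large enough finite chain, with truncated successor. Conversely, in a finite domain the clock cannot increase forever. So the new option is eventually used, and the program halts by Lemma~\ref{run}. Thus finite satisfiability is $\Sigma^0_1$-hard, and it is clearly in $\Sigma^0_1$.
\end{proof}

\begin{remark}
Undecidability does not depend on the order. Given a finite set of tiles, take a binary predicate for each tile, and let $\iota=\true$. Let $\rho_1$ say that $\bar w=(\sigma(u_1),u_2)$, that $\bar u$ and $\bar w$ each carry exactly one tile, and that these tiles match horizontally. Define $\rho_2$ in the same way, with $\bar w=(u_1,\sigma(u_2))$ and vertical matching. A solution exists iff the tiles can tile $\Nat^2$, which is undecidable \cite{Berger}. The formula $C_{ab}G(a,b)$ for this problem belongs to the language of \cite{BS25}, with $\bar u$ owned by $a$ and $\bar w$ by $b$. So the decidability theorems of \cite{BS25} also need a restriction on function symbols.
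\end{remark}

\begin{proof}[Proof of Theorems~\ref{comp}(3) and \ref{fin}(3)]
These problems are in $\Sigma^1_1$. Closing under witnesses shows that countable models suffice, and truth in a countable model is $\Delta^1_1$. For hardness we reduce from the existence of a recurring run.

\emph{Two agents and schemes.} Let $G$ be formed from $\step$. Let $\Pi$ have the edges $(q,\{a\},\step,r)$ and $(r,\{b\},\bar u=\bar w,q)$, with target $\true$ at $q$ and target $w_1\ne\bot$ at $r$. Consider
\[
\iota\wedge C_{ab}\bigl(G(a,b)\wedge\neg C^\Pi_q\bigr).
\]
A recurring run gives a model $W\times W$, as in Lemma~\ref{sim}. Conversely, in any model, $\neg C_q^\Pi$ provides a non-empty sequence of steps from the current $\bar u$ to a tuple at line $0$. The conjunct $\dia{b}(\bar u=\bar w)$ lets us continue from that tuple. By Lemma~\ref{run} we obtain a recurring run.

\emph{Deadlines.} For the other two reductions, add an entry $u_*$, and strengthen $\step$ by
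\[
u_0\le u_*\ \wedge\ (u_1\ne\bot\to w_*=u_*).
\]
A recurring run gives a solution in $\Ntop$: at time $i$, let $u_*$ be the first time $\ge i$ at which line $0$ is visited. Conversely, suppose that in some solution \emph{every deadline is at most some numeral}. The solution contains an infinite run, and the numerals increase strictly. If the run stopped visiting line $0$, its deadline would stay fixed and the clock would overtake it. So the run is recurring.

Over $\Ntop$ it suffices to add $u_*\ne\top$ to $\step$, since a strictly increasing sequence of numerals is unbounded in $\Nat$. With Lemma~\ref{sim}, this proves Theorem~\ref{fin}(3).

\emph{Three agents and ordinary common knowledge.} Take new variables $y,z$, and consider $\iota\wedge C_{ab}(G(a,b)\wedge y=u_*\wedge R)$, where
\[
R=C_{ac}\bigl(K_ay\wedge K_cz\wedge z<\sigma(z)\wedge y\in\{z,\sigma(z)\}\bigr)\ \wedge\ \neg C_{ac}(y\ne\bot).
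\]
Call a value $d$ \emph{good} if, for some $k\ge0$, we have $d<\sigma(d)<\dots<\sigma^k(d)$ and $\sigma^k(d)$ is a numeral. If $d<\sigma(d)$, then $d$ is good iff $\sigma(d)$ is good. Suppose that $R$ holds at a state. At every state of its component under $\sim_a\cup\sim_c$, the value of $y$ is good iff that of $z$ is. Each step in this component preserves $y$ or $z$, and at some state $y$ has the good value $\bot$. So $y$ is good throughout the component. Hence every deadline in the solution of Lemma~\ref{sim} is at most a numeral, and there is a recurring run.

Conversely, take the model $W\times W$ of a recurring run, and put $y=z=u_*$ there. Add one new state for each pair $(y,z)\in\Nat^2$ with $y\in\{z,z+1\}$. On the new states let $\sim_a$ be equality of $y$, and let $\sim_b$ be the identity. Neither relation joins old states to new ones. On all states, let $\sim_c$ be equality of $z$. Every state is connected by $\sim_a\cup\sim_c$ to the new state $(0,0)$. So $R$ holds everywhere, and the formula is satisfied.
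\end{proof}

\begin{proof}[Proof of Theorems~\ref{dec}(4) and \ref{fin}(2)]
\emph{The \TEXP{} bounds.} Gr\"adel \cite{Gr} showed that the relational guarded fragment has the FMP, and that its satisfiability problem is \TEXP-complete. This holds already for sentences in his normal form. Such a sentence is a conjunction of one sentence $\exists\bar x\,\gamma(\bar x)$ and of guarded sentences
\[
\forall\bar x\bigl(\alpha(\bar x)\to\exists\bar y\,\psi(\bar x,\bar y)\bigr).
\]
Here $\gamma$ and $\alpha$ are atoms, $\alpha$ contains all of $\bar x$, the formula $\psi$ is quantifier-free, and $\bar y$ may be empty.

Let $k$ bound the number of variables in a conjunct. Let $\iota$ be $\gamma$ applied to an initial segment of $\bar u$. For each universal conjunct, with $|\bar x|=i$ and $|\bar x\bar y|=i'$, take the transition
\[
\alpha(u_1,\dots,u_i)\to\bigl(w_1=u_1\wedge\dots\wedge w_i=u_i\wedge\psi(w_1,\dots,w_{i'})\bigr).
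\]
For each pair of positions, add a transition that swaps the two entries, and one that overwrites the first by the second.

If the sentence is satisfiable, it has a finite model $B$. Order $B$ and add $\bot$ and $\top$. Then $B^k$ is a solution in a finite domain, which can be padded to $\Ntop$.

Conversely, let $W$ be a solution in any domain. Call a tuple \emph{covered} if all its entries occur in a single member of $W$. By the swaps and overwrites, every covered tuple of length at most $k$ is an initial segment of a member of $W$. Take the structure whose elements are the entries of members of $W$, and restrict its relations to covered tuples. Quantifier-free formulas keep their truth values on covered tuples, and every tuple satisfying a guard $\alpha$ is covered. So this structure satisfies the sentence. Lemma~\ref{sim} now gives all the \TEXP{} lower bounds.

\emph{The \NEXP{} bound.} The following problem is \NEXP-complete \cite{PRA}. We are given a propositional formula $\psi(p_1,\dots,p_n,y_1,\dots,y_k)$, and for each $r$ a subtuple $\bar p^r$ of the $p$'s. We ask whether each $y_r$ can be chosen as a Boolean function of $\bar p^r$ so that $\psi$ is always true.

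Let $\chi_n$ be $\psi$ with each $y_r$ replaced by a predicate $P_r$, applied to the terms $(p\to\top|\bot)$ for $p$ in $\bar p^r$. We force a binary tree in the usual way \cite{HM}. Take new atoms $g_1,\dots,g_n$. For $j<n$, let $i=a$ if $j$ is even and $i=b$ if $j$ is odd, and put
\[
\chi_j=\bigwedge_{l\le j}(K_ip_l\vee K_i\neg p_l)\wedge\dia{i}(g_{j+1}\wedge p_{j+1})\wedge\dia{i}(g_{j+1}\wedge\neg p_{j+1})\wedge K_i(g_{j+1}\to\chi_{j+1}).
\]
In a model of $\chi_0$, every valuation of the $p$'s occurs at a state satisfying $\chi_n$. Since the $P_r$ have the same interpretation at all states, they supply the required functions.

Conversely, given such functions, use them to interpret the $P_r$. Take as states the binary strings of length at most $n$. Let $g_j$ hold at the strings of length $j$, and let $p_l$ hold where the $l$-th bit is $1$. A string of length $j<n$ and its two one-bit extensions form a class of the agent $i$ used in $\chi_j$. All other classes are singletons. Then $\chi_0$ holds at the empty string.
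\end{proof}

\section{Conclusions and Future Work}

The logic of data access and data exchanges is strongly complete for every vocabulary. Its finite model property depends only on the number of agents. Its decidability depends only on that number and on the presence of a proper function symbol. For relational vocabularies, the extension by common knowledge proposed in \cite{BS26} is axiomatizable, and it stays in \TEXP{} in the presence of events and binary cutoffs. With a proper function symbol and at least two agents, this extension has no recursive axiomatization.

The results also bear on the wish to replace cutoff minimization by plain minimization. With two agents, restricting attention to finite models, where all minima exist, does not change the validities of $LDAE$. With three agents, Example~1 shows that arbitrary domains, $\Ntop$ and finite domains give three different logics. For relational vocabularies all three are decidable, the last two with plain minimization.

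It remains to axiomatize the relational logics of finite models and of $\Ntop$. It would also be useful to know the exact complexity when the only predicates are $=$ and $\le$, and to find conditions on function symbols that restore decidability for three or more agents.

\end{document}
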